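# Single jump local martingales with random paths: a classification in arbitrary filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herdegen and Herrmann classified the local martingales that follow a deterministic path up to a random time, jump, and then stay constant. We classify, in an arbitrary filtration, all local martingales that agree with a predictable process outside boundedly many stopping times. The path between these times may be random and may have a continuous martingale part. The main result is an exact formula for the martingale defect. One consequence is that a local martingale with boundedly many jumps is uniformly integrable if and only if it has an integrable limit and the square root of its quadratic variation has vanishing weak tail. The bound on the number of jumps cannot be relaxed to any rate of tail decay.

## 1. Previous results

Let $\gamma>0$ have distribution function $G$, survival function $\bar G=1-G$ and right endpoint $t_G$. Herdegen and Herrmann [HH] study the processes
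$$M_t=F(t)1_{\{t<\gamma\}}+L1_{\{t\ge\gamma\}},\tag{1}$$
where $F$ is deterministic, $L=H(\gamma)$ and $d(F\bar G)=-H\,dG$. Their classification is as follows.

- If $G$ has an atom at $t_G$, then $M$ is either in $H^1$ or not a semimartingale.
- Otherwise $M$ is a local martingale. It is a uniformly integrable (UI) martingale if and only if $L\in L^1$ and $F(t)\bar G(t)\to0$ as $t\uparrow t_G$. It is in $H^1$ if and only if $L$ and $F(\gamma-)$ are integrable.

They name the case of random $F$, in which one learns about $\gamma$ over time, as the natural generalisation.

The strongest classification I know is Gushchin's [G, Theorem 4]. He allows an arbitrary random variable $L$ and shows that the $H^1$ members have integrable variation, but $F$ is still deterministic. Zhunussova [Z1, Z2] gives martingale criteria and compensators when $F$ is known at time $0$. In all these models no information arrives between $0$ and $\gamma$.

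Three other lines of work are relevant.

- Ruf [R] proved that a piecewise constant local martingale with boundedly many jumps is a UI martingale if and only if $M_\infty^-\in L^1$.
- A continuous local martingale with integrable limit is a UI martingale if and only if $\lambda P(\langle M\rangle_\infty^{1/2}>\lambda)\to0$ [AGY, ELY, T]. The extensions to jumps in [LN, K] assume local square integrability and further boundedness or integrability conditions.
- Hulley and Ruf [HR] characterise UI martingales among all local martingales. They use the weak tail of $\sup|M|$, integrability of the limit, and an additional condition on the jumps at first exit times.

## 2. New results

Fix a filtration satisfying the usual conditions. Local martingales are càdlàg, with $M_0\in L^1$. We write $M^c$ for the continuous martingale part and $\ell^x$ for the local time of $M$. Throughout, $T_m\uparrow\infty$ are bounded stopping times with $M^{T_m}\in H^1$.

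**Definition.** A local martingale $M$ belongs to $\mathcal S_n$ if there are a real-valued predictable process $F$ and stopping times $0=\gamma_0\le\gamma_1\le\dots\le\gamma_n\le\infty$, with $\gamma_{k-1}<\gamma_k$ on $\{\gamma_{k-1}<\infty\}$, such that almost surely
$$M_t=F_t\qquad\text{for all }t\in(0,\infty)\setminus\{\gamma_1,\dots,\gamma_n\}.$$

The class $\mathcal S_1$ contains every local martingale of the form (1) with $F$ predictable, and hence the models of [HH, G, Z1]. The class $\mathcal S_n$ contains every local martingale with at most $n$ jumps (take $F=M_-$). Since $F$ may jump, even members of $\mathcal S_1$ can have infinitely many jumps.

Each property classified below forces $M$ to converge. We therefore assume that a finite limit $M_\infty=M_{\infty-}$ exists almost surely. This is automatic on a finite horizon, so our results, applied to stopped processes, also decide whether $M$ is a martingale or a strict local martingale.

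When $M_\infty^\pm\in L^1$, define the **defects**
$$c_\pm=\sup_T E[M_T^\pm]-E[M_\infty^\pm]\in[0,\infty],$$
where $T$ ranges over all stopping times.

Let $A^k$ be the compensator of $1_{\{t\ge\gamma_k\}}$. Put $a_k=\Delta A^k_{\gamma_k}\in[0,1]$, with $a_k=0$ on $\{\gamma_k=\infty\}$. Let $U$ be an auxiliary independent uniform variable on $(0,1)$, and set
$$h_k=E[M_{\gamma_k}\mid\mathcal F_{\gamma_k-}],\qquad J_k=\frac{M_{\gamma_k-}-h_k}{1-Ua_k},\qquad X_k=h_k+J_k .$$
The conditional expectation is well defined and finite. Indeed, $M_{\gamma_k}$ is integrable on each set $\{\gamma_k\le T_m\}\in\mathcal F_{\gamma_k-}$, and it is $\mathcal F_{\gamma_k-}$-measurable on $\{\gamma_k=\infty\}$.

If $\gamma_k$ is totally inaccessible, then $a_k=0$. In that case $X_k=M_{\gamma_k-}$ is the value just before the jump and $J_k$ is the expected drop.

**Theorem 1 (defect formula).** Let $M\in\mathcal S_n$ and $M_\infty^+\in L^1$. Then, in $[0,\infty]$,
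$$c_+=\lim_{x\to\infty}\Big(\tfrac12E[\ell^x_\infty]+x\sum_{k=1}^nP(X_k>x)\Big).\tag{2}$$
If $M^c=0$, then the local time vanishes, and also $c_+=\lim_{x\to\infty}x\sum_kP(J_k>x)$.

Applying the theorem to $-M$ gives $c_-$.

**Theorem 2 (classification).** Let $M\in\mathcal S_n$ and $M_\infty\in L^1$. Put $c=c_++c_-$ and
$$W(\lambda)=\lambda P\big(\langle M^c\rangle_\infty^{1/2}>\lambda\big)+\lambda\sum_{k=1}^nP(|J_k|>\lambda).$$

**(a)** $c/8\le\liminf_{\lambda\to\infty}W(\lambda)\le\limsup_{\lambda\to\infty}W(\lambda)\le4c$.

**(b)** $\sup_TE|M_T|<\infty$ if and only if $\liminf W<\infty$. In that case $EM_0-EM_\infty=c_+-c_-$.

**(c)** $M$ is a submartingale on $[0,\infty]$ if and only if the limit in (2) is zero. It is a supermartingale on $[0,\infty]$ if and only if the corresponding limit for $-M$ is zero.

**(d)** $M$ is a UI martingale if and only if $\liminf W=0$.

**(e)** $M\in H^1$ if and only if $\langle M^c\rangle_\infty^{1/2},M_{\gamma_1-},\dots,M_{\gamma_n-}$ are integrable. In that case $M-M^c$ has integrable variation.

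The constants in (a) do not depend on $n$. I do not claim that they are optimal.

For the process (1) with a random path of finite variation, no limit is needed.

**Corollary 3.** Let $M\in\mathcal S_1$, $M^c=0$ and $M_\infty\in L^1$. Then both defects are finite, and
$$c_+=E[M_0^+]-E[M_\infty;X_1>0],\qquad c_-=E[M_0^-]+E[M_\infty;X_1<0].$$
In particular, with $\operatorname{sgn}0=0$, the process $M$ is a UI martingale if and only if
$$E[M_\infty\operatorname{sgn}X_1]=E|M_0|.$$

The next result makes no assumption on the sizes of the jumps or the nature of the jump times.

**Corollary 4.** A local martingale with at most $n$ jumps is a UI martingale if and only if it has an integrable limit and
$$\liminf_{\lambda\to\infty}\lambda P([M]_\infty^{1/2}>\lambda)=0.$$

Section 7 derives the earlier classifications from these results. Section 8 shows that neither the bound $n$ nor the correction $1-Ua_k$ can be dropped.

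We use standard facts on predictable projections and compensators [JS, Chapter I], Davis's inequality, and the Meyer–Tanaka and occupation formulas [P, Chapter IV]. Using Tanaka's formula to study strict local martingales is classical in the continuous case. The main new ingredient is Lemma 5.

## 3. Identities valid for every convergent local martingale

Put
$$R_x(y,z)=(z-x)^+-(z-x)1_{\{y>x\}}\ge0,\qquad K^x_t=\tfrac12\ell^x_t+\sum_{0<s\le t}R_x(M_{s-},M_s).$$
The Meyer–Tanaka formula states that
$$(M_t-x)^+=(M_0-x)^++\int_0^t1_{\{M_{s-}>x\}}\,dM_s+K_t^x.$$
By Davis's inequality, the integral stopped at $T_m$ is in $H^1$. Hence $K^x_{T_m}\in L^1$.

For stopping times $\sigma\le\rho$ and real numbers $x<y$, set
$$u_x(\sigma,\rho)=E\int_{(\sigma,\rho]}dK^x,\qquad \phi_{x,y}(z)=(z-x)^+-(z-y)^+.$$
Subtract the formulas at levels $x$ and $y$, and take expectations between $\sigma\wedge T_m$ and $\rho\wedge T_m$. Bounded and monotone convergence give, in $[0,\infty]$,
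$$E\phi_{x,y}(M_\sigma)+u_x(\sigma,\rho)=E\phi_{x,y}(M_\rho)+u_y(\sigma,\rho).\tag{3}$$

Suppose $M_\rho^+\in L^1$ and let $y\to\infty$ in (3). Then $c(\sigma,\rho):=\lim_{y\to\infty}u_y(\sigma,\rho)$ exists in $[0,\infty]$, and for every $x$,
$$E(M_\sigma-x)^++u_x(\sigma,\rho)=E(M_\rho-x)^++c(\sigma,\rho).\tag{4}$$
In particular, $c(\sigma,\rho)<\infty$ implies $M_\sigma^+\in L^1$.

Tanaka's formula at $T\wedge T_m$ and Fatou's lemma also give
$$\sup_TE(M_T-x)^+=\lim_mE(M_{T_m}-x)^+=E(M_0-x)^++u_x(0,\infty).\tag{5}$$
Thus, if $M_\infty^+\in L^1$, then $c_+=c(0,\infty)$ and the common value in (5) is $c_++E(M_\infty-x)^+$. Since $EM_{T_m}=EM_0$, applying (5) to $\pm M$ shows that
$$c_+<\infty\ \Longrightarrow\ \sup_TE|M_T|<\infty\ \text{ and }\ EM_0-EM_\infty=c_+-c_-.\tag{6}$$

We will also use an elementary tail estimate. If $Y\le Y'+Z$ with $0\le Z\in L^1$, then for every $\varepsilon>0$,
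$$xP(Y>(1+\varepsilon)x)\le xP(Y'>x)+o(1)\qquad(x\to\infty).\tag{7}$$

## 4. Transferring all jumps to the times $\gamma_k$

From now on $M\in\mathcal S_n$. In proving Theorems 1 and 2 we may assume $\gamma_n=\infty$. Indeed, appending an infinite time adds the variables $J=0$ and $X=M_\infty$, which change none of the assertions.

Fix $k$ and drop it from the notation. Write $\sigma=\gamma_{k-1}$, $\gamma=\gamma_k$ and $L=M_\gamma$. All sums over $t$ run over finite times.

**Lemma 5.** For every real $x$ and every stopping time $T\le\infty$,
$$E\sum_{\sigma<t\le\gamma\wedge T}R_x(M_{t-},M_t)=E[R_x(X,L);\gamma\le T].\tag{8}$$
Moreover,
$$E\sum_{\sigma<t\le\gamma}|\Delta M_t|\le2E|\Delta M_\gamma|.\tag{9}$$

*Proof.* Put $v=M_{\gamma-}$, $D=v-h$ and $\delta=F-M_-$. The process $\alpha=\Delta A$ is the predictable projection of $1_{\{t=\gamma\}}$. Since $D$ is $\mathcal F_{\gamma-}$-measurable, there is a real-valued predictable process $d$ with $d_\gamma=D$ on $\{\gamma<\infty\}$.

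**Step 1: a balance equation.** The process $N_t=(L-h)1_{\{t\ge\gamma\}}$ has integrable variation on $[0,T_m]$. For every bounded predictable $C$ we have $E[C_\gamma(L-h);\gamma\le T_m]=0$. So $N$ is a local martingale.

On the predictable interval $(\sigma,\gamma]$,
$$\Delta(M-N)_t=\delta_t1_{\{t\ne\gamma\}}-d_t1_{\{t=\gamma\}}.$$
The jumps of a local martingale have predictable projection zero. Hence, up to an evanescent set,
$$(1-\alpha)\delta=\alpha d\qquad\text{on }(\sigma,\gamma].\tag{10}$$
Thus $\delta=0$ on the part of this interval where $\alpha=0$, and $D=0$ on $\{a=1\}$. On $\{0<a<1\}$ we get
$$f:=F_\gamma=h+\frac D{1-a},\qquad v=ah+(1-a)f.$$
Outside $\{0<a<1\}$ we have $X=v$.

**Step 2: transfer.** Let $g\ge0$ be Borel with $g(y,y)=0$ for all $y$. The predictable process
$$C_t=g(M_{t-},F_t)1_{\{\sigma<t\le\gamma\wedge T\}}$$
vanishes outside $\{\alpha>0\}$, which is a countable disjoint union of graphs of predictable times. Therefore
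$$E\sum_tC_t1_{\{t\neq\gamma\}}=E\sum_t(1-\alpha_t)C_t=E\int1_{\{\alpha>0\}}\frac{1-\alpha}{\alpha}\,C\,dA.$$
By the defining property of the compensator, this says
$$E\sum_{\sigma<t<\gamma,\ t\le T}g(M_{t-},M_t)=E\Big[\frac{1-a}{a}\,g(v,f);\ 0<a<1,\ \gamma\le T\Big].\tag{11}$$
For $g(y,z)=|z-y|$ and $T=\infty$, the right side is at most $E|D|\le E|\Delta M_\gamma|$. This proves (9).

**Step 3: interpolation.** Work on $\{0<a<1\}$. Put $\xi_s=h+D/(1-sa)$ for $s\in[0,1]$, so that $\xi_0=v$, $\xi_1=f$ and $\xi_U=X$. Let $p=\int_0^11_{\{\xi_s>x\}}\,ds$. The function
$$s\mapsto(1-sa)(\xi_s-x)^+=\big((1-sa)(h-x)+D\big)^+$$
is Lipschitz, with derivative $-a(h-x)1_{\{\xi_s>x\}}$ almost everywhere. Integrating over $[0,1]$ gives
$$a(h-x)p=(v-x)^+-(1-a)(f-x)^+.$$
Substituting $(v-x)^+=1_{\{v>x\}}\big(a(h-x)+(1-a)(f-x)\big)$ yields
$$(h-x)(1_{\{v>x\}}-p)=\frac{1-a}aR_x(v,f).$$
On the other hand, the definition of $R_x$ gives
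$$\int_0^1R_x(\xi_s,L)\,ds=R_x(v,L)+(L-x)(1_{\{v>x\}}-p).$$
Condition on $\mathcal F_{\gamma-}$, which replaces $L$ by $h$ in the last term. Since $\{\gamma\le T\}\in\mathcal F_{\gamma-}$, and $X=v$ outside $\{0<a<1\}$, we obtain
$$E[R_x(X,L);\gamma\le T]=E[R_x(v,L);\gamma\le T]+E\Big[\frac{1-a}aR_x(v,f);0<a<1,\gamma\le T\Big].$$
The first term on the right accounts for the jump at $\gamma$. By (11), the second accounts for the jumps in $(\sigma,\gamma)$. This proves (8). ∎

**Proof of Theorem 2(e).** Necessity follows from Davis's inequality and $|M_{\gamma_k-}|\le\sup|M|$.

For sufficiency, let $N^k=M^{\gamma_k}-M^{\gamma_{k-1}}$. By (9),
$$E\big([N^k]_\infty^{1/2}\big)\le E\big(\langle M^c\rangle_\infty^{1/2}\big)+2E|M_{\gamma_k}|+2E|M_{\gamma_k-}|.$$
So $M_{\gamma_k}\in L^1$ implies $N^k\in H^1$, and hence $M_{\gamma_{k-1}}\in L^1$. Backward induction from $\gamma_n=\infty$ gives $M\in H^1$.

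If $M\in H^1$, then $E\sum_t|\Delta M_t|<\infty$ by (9). The compensated sum of the jumps is then a martingale of integrable variation with the same jumps as $M$. It therefore equals $M-M_0-M^c$. ∎

The class $\mathcal S_n$ is stable under stopping. Applying (e) to $M^{T_m}$ shows that $M-M^c$ always has finite variation on compact intervals. In particular, $M^c=0$ implies $\ell^x=0$ for every $x$.

## 5. The defect formula

Keep the notation of Section 4, and put
$$l(x)=\tfrac12E\int_{(\sigma,\gamma]}d\ell^x,\qquad\Lambda(x)=l(x)+xP(X>x).$$

**Lemma 6.** If $L^+\in L^1$, then $\Lambda(y)\to c(\sigma,\gamma)$ as $y\to\infty$.

*Proof.* By (8), $u_y(\sigma,\gamma)=l(y)+ER_y(X,L)$. Since $R_y(X,L)\ge(y-L^+)1_{\{X>y\}}$,
$$\Lambda(y)\le u_y(\sigma,\gamma)+E[L^+;X>y].$$
Hence $\limsup\Lambda\le c(\sigma,\gamma)$.

For the reverse bound we localise, because $L^-$ need not be integrable. For $y>0$,
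$$R_0(X,L)-R_y(X,L)\ge R_0(X,L)1_{\{X\le y\}}-(L-y)^+-y1_{\{X>y\}}.$$
Indeed, equality holds if $X\le y$. If $X>y$, the left side is $L^--(y-L)^+\ge-y$.

Apply (3) with $x=0$ between $\sigma\wedge T_m$ and $\gamma\wedge T_m$. All terms are finite, so (8) and the last inequality give
$$\begin{aligned}
&E\phi_{0,y}(M_{\sigma\wedge T_m})+\tfrac12E\big[\ell^0_{\gamma\wedge T_m}-\ell^0_{\sigma\wedge T_m}\big]+E[R_0(X,L);X\le y,\gamma\le T_m]\\
&\qquad\le E\phi_{0,y}(M_{\gamma\wedge T_m})+E(L-y)^++\Lambda(y).
\end{aligned}$$
Let $m\to\infty$, noting that $R_0(X,L)=0$ on $\{\gamma=\infty\}$. We get
$$E[M_\sigma^+\wedge y]+l(0)+E[R_0(X,L);X\le y]\le EL^++\Lambda(y).$$
As $y\to\infty$, the left side increases to $EM_\sigma^++u_0(\sigma,\gamma)$. By (4), this equals $EL^++c(\sigma,\gamma)$. Hence $\liminf\Lambda\ge c(\sigma,\gamma)$. ∎

**Proof of Theorem 1.** The expression in (2) is $\sum_k\Lambda_k(x)$. We proceed backwards from $k=n$, where $M_{\gamma_n}^+=M_\infty^+\in L^1$.

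If $M_{\gamma_k}^+\in L^1$, Lemma 6 gives $\Lambda_k\to c(\gamma_{k-1},\gamma_k)$. If this limit is finite, then $M^+_{\gamma_{k-1}}\in L^1$ by (4), and we continue. There are two possible outcomes.

- All $n$ limits are finite. Their sum is $c(0,\infty)=c_+$, because $u_y$ is additive over intervals.
- We reach a $k$ with $M_{\gamma_k}^+\in L^1$ and $c(\gamma_{k-1},\gamma_k)=\infty$. Then both sides of (2) are infinite, because $u_y(0,\infty)\ge u_y(\gamma_{k-1},\gamma_k)$ and every $\Lambda_i$ is nonnegative.

This proves (2).

Now let $M^c=0$, so that $\Lambda_k(x)=xP(X_k>x)$. In the first case, all $h_k$ are integrable by (6). Applying (7) in both directions then lets us replace $X_k$ by $J_k$. In the second case, $h_k^+\in L^1$ and $X_k\le J_k+h_k^+$, so $xP(J_k>x)\to\infty$ by (7). ∎

**Proof of Corollary 3.** Append $\gamma_2=\infty$. By (9), $M$ has no jumps after $\gamma_1$. Since $M^c=0$, it is constant after $\gamma_1$, so $M_{\gamma_1}=M_\infty$. By (8),
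$$u_0(0,\infty)=ER_0(X_1,M_\infty)=EM_\infty^+-E[M_\infty;X_1>0].$$
Inserting this in (4) gives the formula for $c_+$. The same argument for $-M$ gives $c_-$. Adding them,
$$c_++c_-=E|M_0|-E[M_\infty\operatorname{sgn}X_1].$$
By Theorem 2(c), proved below, $M$ is a UI martingale exactly when this sum vanishes. ∎

## 6. The classification

We prove Theorem 2(a) in a slightly stronger form. In the definition of $W$, the $J_k$ may be replaced by any random variables $Y_k$ satisfying
$$M_{\gamma_k}\in L^1\ \Longrightarrow\ X_k-Y_k\in L^1.\tag{12}$$
The choice $Y_k=J_k$ satisfies (12), since $X_k-J_k=h_k$.

Write $Q=\langle M^c\rangle_\infty$. The occupation formula states that, for Borel $g\ge0$,
$$\int g(y)\ell^y_t\,dy=\int_0^tg(M_{s-})\,d\langle M^c\rangle_s.$$

**Upper bound in (a).** Assume $c<\infty$, so that all $M_{\gamma_k}$ are integrable. Theorem 1 for $\pm M$, together with (7) and (12), gives
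$$\limsup_{\lambda\to\infty}\lambda\sum_kP(|Y_k|>\lambda)\le c.$$

By (5), applied to a first passage time,
$$(\lambda-x)P(\sup_t M_t>\lambda)\le c_++E(M_\infty-x)^+\qquad(x<\lambda).$$
Let $\lambda\to\infty$ and then $x\to\infty$, and do the same for $-M$. This gives $\limsup\lambda P(\sup|M|>\lambda)\le c$.

Also by (5), $\frac12E\ell^y_\infty\le c_++E(M_\infty-y)^+$. The occupation formula for $\pm M$ therefore gives
$$\limsup_{\lambda\to\infty}\frac1\lambda E\int_0^\infty1_{\{|M_{t-}|\le\lambda\}}\,d\langle M^c\rangle_t\le2c.$$
On $\{\sup|M|\le\lambda\}$ this integral equals $Q$. Markov's inequality yields $\limsup\lambda P(Q>\lambda^2)\le3c$. Hence $\limsup W\le4c$.

**Lower bound in (a).** We use an absorption argument of good-$\lambda$ type.

Let $j\ge1$ be the smallest index such that $M_{\gamma_j},\dots,M_{\gamma_n}$ are all integrable, and put $\sigma=\gamma_{j-1}$. Let $c'_\pm$ denote the quantity $c(\sigma,\infty)$ for $\pm M$. If $j=1$, then $c'_\pm=c_\pm$. If $j>1$, then $M_\sigma\notin L^1$, so $c'_++c'_-=\infty$ by (4). In either case $c\le c'_++c'_-$.

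Set
$$V(\lambda)=\lambda P(Q>\lambda^2)+\lambda\sum_{k\ge j}P(|X_k|>\lambda).$$
By (7) and (12), $\liminf V\le\liminf W$. By symmetry, it suffices to prove $c'_+\le4\liminf V$.

Fix $x>0$. For $\lambda>x$ define
$$\rho=\inf\{t\ge\sigma:\langle M^c\rangle_t-\langle M^c\rangle_\sigma>\lambda^2\},\qquad \mu_\lambda=E\phi_{x,\lambda}(M_\sigma)+u_x(\sigma,\rho).$$
As $\lambda\uparrow\infty$ we have $\rho\uparrow\infty$. By (4), $\mu_\lambda$ increases to a limit that is at least $c'_+$.

Let $\Gamma$ be the event that $M_t>\lambda$ for some finite $t\in[\sigma,\rho]$. Let $\tau=\rho\wedge\inf\{t\ge\sigma:M_t>\lambda\}$. Identity (3) between $\sigma$ and $\tau$ gives
$$(\lambda-x)P(\Gamma)\le E\phi_{x,\lambda}(M_\tau)\le\mu_\lambda.\tag{13}$$

For $y\in(\lambda,2\lambda)$, identity (3) also gives
$$\mu_\lambda\le E\phi_{x,y}(M_\rho)+u_y(\sigma,\rho).\tag{14}$$
We bound the right side in three parts.

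1. Since $\{\rho<\infty\}\subset\{Q>\lambda^2\}$,
$$E\phi_{x,y}(M_\rho)\le E(M_\infty-x)^++2\lambda P(Q>\lambda^2).$$

2. By (8), the jump part of $u_y(\sigma,\rho)$ is at most
$$\sum_{k\ge j}E\big[(M_{\gamma_k}-\lambda)^++(2\lambda+|M_{\gamma_k}|)1_{\{X_k>\lambda\}}\big]=2\lambda\sum_{k\ge j}P(X_k>\lambda)+o(1).$$

3. By the occupation formula, the average over $y\in(\lambda,2\lambda)$ of the local time part is
$$\frac1{2\lambda}E\int_{(\sigma,\rho]}1_{\{\lambda<M_{t-}<2\lambda\}}\,d\langle M^c\rangle_t\le\frac\lambda2P(\Gamma).$$

Averaging (14) over $y$ thus gives
$$\mu_\lambda\le E(M_\infty-x)^++2V(\lambda)+\tfrac\lambda2P(\Gamma)+o(1).$$
In particular $\mu_\lambda<\infty$. We may therefore use (13) to absorb the term containing $P(\Gamma)$:
$$\Big(1-\frac{\lambda}{2(\lambda-x)}\Big)\mu_\lambda\le E(M_\infty-x)^++2V(\lambda)+o(1).$$
Take the lower limit as $\lambda\to\infty$, and then let $x\to\infty$. We obtain $c'_+/2\le2\liminf V$, which completes the proof of (a).

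**Part (b)** follows from (a), (6) and the definition of $c_\pm$.

**Part (c).** If $M$ is a submartingale on $[0,\infty]$, optional sampling gives $EM_T^+\le EM_\infty^+$. So $c_+=0$.

Conversely, let $c_+=0$. By (5) and Scheffé's lemma, $M_{T_m}^+\to M_\infty^+$ in $L^1$. From $M_{t\wedge T_m}\le E[M^+_{T_m}\mid\mathcal F_t]$ we get
$$M_t\le Z_t:=E[M_\infty^+\mid\mathcal F_t].$$
The nonnegative local martingale $Z-M$ is a supermartingale on $[0,\infty]$. Hence $M$ is a submartingale there. Theorem 1 and symmetry give (c).

**Part (d).** By (c), $M$ is a UI martingale exactly when $c=0$. Now apply (a). ∎

**Proof of Corollary 4.** Both conditions imply that $M$ has an integrable limit, so assume this. Let the $\gamma_k$ be the successive jump times and take $F=M_-$. Then $\delta=0$ in (10), so $a_k(M_{\gamma_k-}-h_k)=0$. It follows that $X_k=M_{\gamma_k-}$.

Hence $Y_k=-\Delta M_{\gamma_k}$ satisfies (12), and $[M]_\infty=Q+\sum_kY_k^2$. With $W$ formed from these $Y_k$,
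$$\frac{W(\lambda)}{n+1}\le\lambda P([M]_\infty>\lambda^2)\le\sqrt{n+1}\;W\Big(\frac\lambda{\sqrt{n+1}}\Big).$$
By the stronger form of (a), the lower limit of the middle term is zero exactly when $c=0$. ∎

## 7. The earlier classifications as special cases

**Deterministic paths [HH, G].** Consider (1) in the single jump filtration, with $L\in L^1$ and $H(t)=E[L\mid\gamma=t]$. Since $d(F\bar G)=-H\,dG$ on $(0,t_G)$, the function $F\bar G$ is bounded there and has a limit $\kappa$ at $t_G$.

If $\bar G(t_G-)>0$, then $F$ is bounded on $[0,t_G)$. Theorem 2(e) gives $M\in H^1$, with integrable variation.

Otherwise $\gamma<t_G$ almost surely, $h_1=H(\gamma)$ and $a_1=\Delta G(\gamma)/\bar G(\gamma-)$. The variable $\eta=\bar G(\gamma-)-U\Delta G(\gamma)$ is uniform on $(0,1)$, by the classical distributional transform. Direct substitution gives
$$\eta X_1=(1-U)(F\bar G)(\gamma-)+U(F\bar G)(\gamma).$$
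The right side is bounded. Since $\eta\ge\bar G(\gamma)$, it tends to $\kappa$ uniformly as $\eta\to0$. Hence $xP(\pm X_1>x)\to\kappa^\pm$, and Theorem 1 gives $c_\pm=\kappa^\pm$. Parts (c)–(e) of Theorem 2 now reduce to the criteria of [HH, G].

**The non-semimartingale case.** This remaining case of [HH] extends to random paths by a standard argument, in the given filtration. Let $\gamma>0$ be a stopping time with compensator $A$, and let $0<t_*<\infty$. Let $g$ be real-valued and predictable, with $\int_0^t|g|\,dA<\infty$ for $t<t_*$. Define
$$M_t=M_0+\int_0^tg\,dA-g_\gamma1_{\{t\ge\gamma\}},\qquad t<t_*.$$
The processes of [HH] correspond to $g=\bar G(\cdot-)\,dF/dG$.

If $\int_{(0,t_*)}|g|\,dA<\infty$ almost surely, then the predictable increasing process $\int|g|1_{(0,t_*)}\,dA$ is locally integrable. So $M$, extended by its left limit at $t_*$, is a local martingale in $\mathcal S_1$.

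Otherwise $\int\operatorname{sgn}(g)\,dM$ tends to $+\infty$ at $t_*$ with positive probability. So $M$ has no extension to a semimartingale on $[0,t_*]$.

**Ruf's theorem [R].** Let $M$ be piecewise constant with at most $n$ jumps. Then $\Delta M_{\gamma_k}1_{\{t\ge\gamma_k\}}=M_t^{\gamma_k}-M_t^{\gamma_{k-1}}$ is a local martingale. Hence $h_k=M_{\gamma_k-}$ and $J_k=0$. If $M_\infty^-\in L^1$, Theorem 1 gives $c_-=0$. Then $M_\infty\in L^1$ by (6) applied to $-M$, and $M$ is a UI martingale by Theorem 2(d).

## 8. Examples and sharpness

**The criterion $F\bar G\to0$ fails for random paths.** Let $B$ be a Brownian motion, $N_t=e^{B_t-t/2}$ and $S_t=\sup_{s\le t}N_s$. Let $\gamma$ be the time of the overall maximum of $N$. By Doob's maximal identity [NY],
$$P(\gamma>t\mid\mathcal F^B_t)=N_t/S_t,\qquad P(S_\infty>x)=1/x\quad(x\ge1).$$
In the progressive enlargement by $\gamma$, the process $M_t=S_t1_{\{t<\gamma\}}$ is a martingale, since for $s\le t$,
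$$E[M_t\mid\mathcal F_s]=1_{\{s<\gamma\}}\frac{E[N_t\mid\mathcal F_s^B]}{N_s/S_s}=M_s.$$
The product of the path $S$ and the conditional survival probability is $N_t$, which tends to $0$. Yet $M$ is not UI. Formula (2) detects this: $X_1=S_\infty$, so $c_+=1$.

**Two new types occur.** Multiply this $M$ by an independent fair sign that is known at time $0$. Then $c_+=c_-=1/2$. The process satisfies $EM_\infty=EM_0$, but is neither a submartingale nor a supermartingale on $[0,\infty]$. This is impossible for deterministic $F$, where $c_\pm=\kappa^\pm$.

Alternatively, let the process be $0$ before time $1$ and $\varepsilon ZM_{t-1}$ afterwards. Here $\varepsilon$ is a fair sign revealed at time $1$, the variable $Z>0$ is nonintegrable and known at time $0$, and $\varepsilon$, $Z$, $B$ are independent. This is a local martingale of finite variation in $\mathcal S_2$, with limit $0$ and $c_\pm=\infty$. So the finiteness of the defects in Corollary 3 is special to $n=1$.

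The last example borrows the device of randomising the levels from [HR, Section 3].

**Proposition 7.** Let $\varepsilon_1,\varepsilon_2,\ldots>0$. There is a nonnegative piecewise constant martingale $M\in\mathcal S_1$, with $M_0=1$ and $M_\infty=0$, such that:

1. the number $\nu$ of its jumps satisfies $P(\nu>k)\le\varepsilon_k$ for all $k\ge1$;
2. $\lambda\,E\,\#\{t:\Delta M_t\ne0,\ M_{t-}>\lambda\}\to0$ as $\lambda\to\infty$;
3. $\lambda P([M]_\infty^{1/2}>\lambda)\to0$ as $\lambda\to\infty$.

*Proof.* Choose $b_1\ge2$, $b_{k+1}\ge b_k^2$ and $b_k\ge1/\varepsilon_k$. Let $\theta$ be uniform on $[1,2]$, and put $z_0=1$ and $z_k=b_k^\theta$. Let $\gamma$ take values in $\{1,2,\dots\}$, with $P(\gamma>k\mid\theta)=1/z_k$.

In the filtration generated by $\theta$ and $1_{\{t\ge\gamma\}}$, the process $M_t=z_{\lfloor t\rfloor}1_{\{t<\gamma\}}$ is a martingale in $\mathcal S_1$. It has $\gamma$ jumps, which gives statement 1.

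For $\lambda>1$, the expression in statement 2 equals
$$\sum_{k\ge1}\int_1^2\lambda b_k^{-s}1_{\{b_k^s>\lambda\}}\,ds\le\sum_{k:\,b_k^2>\lambda}\frac1{\log b_k}.$$
This tends to $0$, since $\sum_k1/\log b_k<\infty$. In particular $\lambda P(M_{\gamma-}>\lambda)\to0$. Statement 3 follows from $[M]_\infty^{1/2}\le\sum_t|\Delta M_t|\le2M_{\gamma-}$. ∎

In this example $c_+=1$. So formula (2) fails for $n=\infty$, with the $\gamma_k$ the successive jump times, and Corollary 4 fails for unboundedly many jumps, however thin the tail of their number. Viewing the same process as a member of $\mathcal S_1$ shows that $X_k$ cannot be replaced by $M_{\gamma_k-}$ in (2).
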